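\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\res}{res}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\textbf{Resonance Transformations and Fusion Rules\\[3mm]
in $(p,q)$ Minimal Liouville Gravity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a resonance transformation for $(p,q)$ minimal Liouville gravity,
including the unitary series, to all orders in the couplings and in all genera.
A change of couplings is known to be insufficient, in general, to impose the
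fusion rules. We replace it with a canonical transformation from an explicit
triangular group that involves the dual cosmological constant. We prove that
exactly one element of this group makes the dual generating function obey all
selection rules. The remaining correlation numbers are then predictions. We
prove that the unity operator acts on them as the derivative in the cosmological
constant, and we find closed formulas for all four-point numbers on the sphere
and all one-point numbers on the torus. The former reproduce the worldsheet
formula of Belavin and Zamolodchikov wherever that formula applies.
\end{abstract}

\section{Introduction}

Minimal Liouville gravity (MLG) has two descriptions. On the worldsheet
\cite{Pol}, a $(p,q)$ minimal model is coupled to Liouville theory, and the
correlation numbers are integrals over moduli space. In the dual description,
which comes from matrix models, they are derivatives of a free energy determined
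by the Douglas string equation \cite{Dou}. The two sets of numbers are expected
to differ by contact terms \cite{MSS}. The usual remedy is a resonance
transformation: a change of couplings, polynomial in the cosmological constant
$\mu$, chosen so that the fusion rules hold.

This program was developed for the Lee--Yang series $q=2$ in \cite{BZ08} and for
$q=3$ in \cite{BDM}. The Lee--Yang case is now understood to all orders. Artemev
\cite{Art} conjectured that its resonance transformation amounts to interchanging
$p$ and $q$, and Dekinga, Shadrin and Verlinde \cite{DSV} proved this up to
analytic terms (see also \cite{AB26}).

For the unitary series $p=q+1$, V.~Belavin \cite{B1} identified the relevant
solution of the string equation. He obtained the terms of the transformation
that are linear in the couplings, which ensure the one- and two-point selection
rules on the sphere. These results were extended to general $(p,q)$ in \cite{BB}.
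At the next order the method fails, because some three-point numbers forbidden by
fusion cannot be removed \cite{B2,BR}. How to modify the dual description was left
open in \cite{B2}, and a formula for general $(p,q)$ amplitudes is still listed as
an open problem in \cite{Art,BERW}. On the torus, the numerical worldsheet
integrals of \cite{RUW} agree only in part with the existing dual results for $q=3$.

Here we give such a modification. We let the transformation depend on the dual
cosmological constant $\tilde\mu=\mu^{p/q}$, and we let it mix couplings with
derivatives in the couplings. Our main result, Theorem~\ref{th:main}, is that an
explicit group of such transformations contains exactly one element after which
\emph{all} selection rules hold, for any $(p,q)$, any genus and any number of
fields.

The proof is a normal form argument of Birkhoff type. It uses only the vanishing
of forbidden numbers and leaves no free parameter, so the allowed numbers test the
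construction. They satisfy the correct equation in $\mu$ to all orders
(Theorem~\ref{th:mu}). They reproduce the worldsheet three- and four-point numbers
of \cite{Z05,BZ05}, and the four-point formula extends to arbitrary fields
(Theorem~\ref{th:four}). The torus one-point numbers come out symmetric in $p$ and
$q$ (Theorem~\ref{th:torus}). We do not prove equality with the worldsheet
integrals in general.

Section~\ref{sec:Douglas} describes the solution of the string equation and shows
that it obeys half of the fusion rules. Section~\ref{sec:res} constructs the
transformation, and Section~\ref{sec:cor} computes correlation numbers.
Section~\ref{sec:concl} lists open questions. Technical proofs are in the
appendices.

\section{Douglas approach and selection rules}
\label{sec:Douglas}

\subsection{Fusion rules}

Let $p>q\ge2$ be coprime. For $a=(m,n)$ with $1\le m\le q-1$ and $1\le n\le p-1$, put
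\begin{equation}
\kappa_a=pm-qn,\qquad \bar a=(q-m,p-n),\qquad \kappa_{\bar a}=-\kappa_a\neq0 .
\end{equation}
The label $a$ and its \emph{reflection} $\bar a$ denote the same field. We set
$\lambda_{\bar a}=-\lambda_a$ for the couplings, so correlation numbers change
sign under each reflection. The unity operator is $\one=(1,1)$.

The $su(2)_{q-2}$ Verlinde numbers are
\begin{equation}\label{verl}
\cN^q_g(m_1,\dots,m_N)=\Big(\frac q2\Big)^{g-1}\sum_{j=1}^{q-1}
\frac{\prod_i\sin m_i\theta_j}{(\sin\theta_j)^{2g-2+N}},\qquad
\theta_j=\frac{\pi j}{q}.
\end{equation}
They are nonnegative integers, obey the gluing rules, and are unchanged when two
labels are reflected. For $g\ge1$ they are nonzero exactly when $\sum(m_i-1)$ is even.

Call a list $(a_1,\dots,a_N)$ \emph{even} if $\sum(m_i-1)$ and $\sum(n_i-1)$ are
both even. One reflection shifts these parities by $(q,p)$. Hence a list can be
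made even by reflections if and only if
\begin{equation}\label{parity}
\sum_i(\kappa_{a_i}-p-q)\in2\mathbb Z ,
\end{equation}
and the number of reflections needed is then fixed modulo two. A list is
\emph{admissible} in genus $g$ if it can be made even and its even form has
$\cN^q_g(m_1,\dots,m_N)\ne0$. It is \emph{allowed} if that form also has
$\cN^p_g(n_1,\dots,n_N)\ne0$, and \emph{forbidden} if it is not allowed.

The selection rules of MLG state that forbidden lists have zero correlation
numbers. For $g\ge1$, both admissibility and allowedness reduce to \eqref{parity}.

\subsection{The solution and the linear resonance terms}

In the planar limit, a solution of the string equation is a pair of polynomials
$Q(z)$, $P(z)$, with $\deg Q=q$, such that at large $z$
\begin{equation}
\omega_{0,1}:=\frac{P\,dQ}{pq}=\sum_{k>0}t_k\,d\xi^k+O(z^{-2})\,dz,\qquad \xi=Q^{1/q}.
\end{equation}
We expand around the Chebyshev solution \cite{SS}
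\begin{equation}
Q=T_q,\qquad P=T_p,\qquad T_k=w^k+u^kw^{-k},\qquad z=w+u/w,
\end{equation}
and put $\mu=u^q$, $\tilde\mu=u^p$. Since $z=\xi+u/\xi+O(\xi^{1-2q})$, the flat
coordinates of this solution are $v_1=-qu$, $v_{\alpha>1}=0$. It is therefore the
solution of \cite{B1,BB}.

Let $\omega_{g,N}$ be the differentials of topological recursion \cite{EO} for this
curve, with the conventions of Appendix~\ref{app:graphs}. Write
$\langle f,\omega\rangle=-\res_{z=\infty}f\omega$ in each variable. For
$2g-2+N>0$, the derivatives of the genus-$g$ free energy are
\begin{equation}\label{TRder}
\frac{\partial^N\mathcal F_g}{\partial t_{k_1}\cdots\partial t_{k_N}}
=\langle\xi^{k_1}\otimes\dots\otimes\xi^{k_N},\omega_{g,N}\rangle .
\end{equation}
For $(g,N)=(0,3)$ this is Krichever's residue formula \cite{Kri}, with a choice of
normalization of $\mathcal F_0$. Higher derivatives follow from the variation
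formula of \cite{EO}: for a polynomial $f$ and at fixed $Q$,
\begin{equation}\label{var}
\delta\omega_{0,1}=df\quad\Longrightarrow\quad
\delta\omega_{g,N}=\langle f,\omega_{g,N+1}\rangle .
\end{equation}
For $g\ge1$ we take \eqref{TRder} as the definition, as in \cite{Art,DSV}. Its
relation to the operator string equation is studied in \cite{BBE}.

Introduce the couplings by the linear relation
\begin{equation}\label{linres}
\sum_{k>0}(t_k-t_k^{(0)})\,\xi^k
=-2\sum_{\kappa_a>0}\lambda_a\frac{w^{\kappa_a}}{\kappa_a}+O(\xi^{-1}),\qquad
w^q=\tfrac12\Big(\xi^q+\sqrt{\xi^{2q}-4\mu}\Big),
\end{equation}
where $t_k^{(0)}$ are the times of the Chebyshev solution. The resulting
correlation numbers, conveniently normalized, are
\begin{equation}\label{Zlin}
Z^{\lin}_g(a_1,\dots,a_N)=(-2)^{3g-3+N}
\Big\langle\frac{T_{k_1}}{k_1}\otimes\dots\otimes\frac{T_{k_N}}{k_N},
\omega_{g,N}\Big\rangle,\qquad k_i=\kappa_{a_i}>0 .
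\end{equation}
They are proportional to $u^{\Delta/2}=\mu^{\Delta/2q}$, where
\begin{equation}\label{Delta}
\Delta=\sum_i|\kappa_{a_i}|-(2g-2+N)(p+q).
\end{equation}

For $g=0$ and $N=1,2$ one uses instead the parts of $\omega_{0,1}$ and
$\omega_{0,2}=d\,d'\log(z-z')$ that are regular in the coordinate $1/\xi$. We have
\begin{gather*}
p\,\omega_{0,1}=(w^p+\tilde\mu w^{-p})(w^q-\mu w^{-q})\frac{dw}{w},\\
\log(z-z')=\log(w-w')+\log\Big(1-\frac{u}{ww'}\Big),
\end{gather*}
and $w(\xi)$ depends on $u$ only through $\mu$. Thus the one-point number of any
$T_k$ is a polynomial in $\mu$ and $\tilde\mu$, and $\tilde\mu$ occurs only for
$k=p\pm q$. The two-point numbers of $T_k/k$ and $T_l/l$ are
\begin{equation}\label{two}
\delta_{kl}\frac{u^k}{2k}+\text{polynomial in }\mu .
\end{equation}
A triangular linear change of couplings is fixed, up to normalization, by
diagonality. So \eqref{linres} is the transformation written in \cite{B1,BB}
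through Jacobi polynomials.

We drop the analytic part of \eqref{two} and the zero- and one-point terms on the
sphere. Unless stated otherwise we set $u=1$. The generating function is then
\begin{equation}\label{genf}
\log\cZ^{\lin}=\sum_{\kappa_a>0}\frac{\lambda_a^2}{4\hbar\kappa_a}
+\sum_{\substack{N\ge1\\2g-2+N>0}}\frac{\hbar^{g-1}}{N!}\sum_{\kappa_{a_i}>0}
Z_g^{\lin}(a_1,\dots,a_N)\,\lambda_{a_1}\cdots\lambda_{a_N}.
\end{equation}

\subsection{Graph expansion}

Let $\sum^{\rm reg}_k$ denote the constant term, as $\epsilon\to0$, of a sum with
cutoff $e^{-\epsilon k}$. For $h>0$ and real $c$,
\begin{equation}\label{reg}
{\sum_{j\ge0}}^{\rm reg}\Big(c+h\big(j+\tfrac12\big)\Big)=-\frac{c^2}{2h}+\frac h{24}.
\end{equation}

\begin{proposition}\label{pr:graphs}
For $2g-2+N>0$,
\begin{equation}\label{graphs}
Z_g^{\lin}(a_1,\dots,a_N)=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\,
{\sum_{k_e\ge1}}^{\rm reg}\prod_e k_e\prod_vC_{g_v}(\mathbf k_v)\,V_{g_v,N_v}(\mathbf k_v).
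\end{equation}
Here $\Gamma$ runs over the stable graphs of genus $g$ with $N$ legs. The legs
carry $\kappa_{a_i}$, the edges carry $k_e$, and $\mathbf k_v$ lists the numbers at
the vertex $v$. The $V_{g,N}$ are the even polynomials \eqref{Vdef}; in particular,
\begin{equation}\label{V}
V_{0,3}=1,\qquad V_{0,4}=\frac{\sum_ik_i^2-p^2-q^2}{2q},\qquad
V_{1,1}=\frac{k^2-p^2-q^2}{48q}.
\end{equation}
The factor $C_g$ is odd in each $k_i$. It vanishes if $q$ divides some $k_i$ or if
$\sum(k_i-p-q)$ is odd. If $k_i=pm_i-qn_i$, with $1\le m_i\le q-1$ and
$n_i\in\mathbb Z$ forming an even list, then $C_g=\cN^q_g(m_1,\dots,m_N)$.

Consequently $Z_g^{\lin}$ vanishes on every list that is not admissible.
\end{proposition}

Appendix~\ref{app:graphs} derives this from the general graph formula of
topological recursion. Expansions of this kind are known from
\cite{Kos,CEMR,Art}, and the link between the residue formula and the fusion
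rules was noted in \cite{Mar}.

So the fusion rules in the labels $m_i$ hold automatically. Those in the labels
$n_i$ do not: any even triple has $Z_0^{\lin}=\cN_0^q(m_1,m_2,m_3)$.

The obstruction found in \cite{B2} survives even if the change of couplings may
contain $\tilde\mu$. Take $p=q+1$, $q\ge5$, and the forbidden triple
$(1,2),(1,2),(1,5)$, whose number is $u^{2q-2}$. Add to \eqref{linres} nonlinear
terms with coefficients in $R=\mathbb C[\mu,\tilde\mu]=\mathbb C[u^q,u^{q+1}]$.
They change this number by an element of $R$, unless they multiply the diagonal
term of \eqref{two}. To cancel $u^{2q-2}$ in that way, one must shift
$\lambda_{1,5}$ by a multiple of $u^{-2q-1}\lambda_{1,2}^2$, or $\lambda_{1,2}$ by
a multiple of $u^{q-1}\lambda_{1,2}\lambda_{1,5}$. None of $u^{2q-2}$,
$u^{-2q-1}$, $u^{q-1}$ lies in $R$.

\section{Resonance transformations}
\label{sec:res}

\subsection{Resonant operators}

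Assign an operator to every label of the full Kac table:
\begin{equation}
A_a=\begin{cases}\lambda_a,&\kappa_a>0,\\[1mm]
2\hbar|\kappa_a|\,\partial/\partial\lambda_a,&\kappa_a<0,\end{cases}
\qquad [A_a,A_b]=2\hbar\kappa_a\,\delta_{b,\bar a}.
\end{equation}
The two labels of one field thus become canonically conjugate. Moving $A_a$
through the Gaussian factor of \eqref{genf} turns it into
\begin{equation}\label{Aconj}
\lambda_a+\hbar\,(|\kappa_a|-\kappa_a)\frac{\partial}{\partial\lambda_a}.
\end{equation}

Call a list $(a_1,\dots,a_N)$ with $N\ge2$, and the monomial
$A_{a_1}\cdots A_{a_N}$, \emph{resonant} if $(\bar a_1,a_2,\dots,a_N)$ is even and
admissible in genus zero, and
\begin{equation}\label{resonant}
\sum_{i=1}^N(n_i-1)<p-2 .
\end{equation}
The definition does not depend on which entry is reflected. By \eqref{resonant}, a
resonant monomial never contains both $A_a$ and $A_{\bar a}$, so its factors commute.

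To see what these operators are, write one as $A_{a_1}\cdots A_{a_J}A_{\bar b}$.
The definition says that $m_b$ occurs in the fusion product of $m_1,\dots,m_J$,
while $n_b$ is too large to occur in that of $n_1,\dots,n_J$:
\begin{equation}
m_b-1=\sum_i(m_i-1)-2r,\qquad n_b-1=\sum_i(n_i-1)+2s,\qquad r\ge0,\quad s\ge1 .
\end{equation}
The weights of $u$, $A_a$ and $\hbar$ are $2$, $p+q-\kappa_a$ and $2(p+q)$. Hence
the dimensionless combination is
\begin{equation}\label{dim}
\hbar^{-1}\tilde\mu^{\,r}\mu^{\,s-J+1}A_{a_1}\cdots A_{a_J}A_{\bar b}.
\end{equation}
Monomials with $r=0$, $s\ge J-1$ and at most one derivative generate ordinary
resonance transformations and analytic additions to the free energy. The others
are the new ingredient. Those with several derivatives mix an operator with a
product of operators, much as for extremal correlators in AdS/CFT \cite{DFMMR}.
The triple considered above requires
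$\lambda_{1,5}\,\partial^2/\partial\lambda_{1,2}^2$.

\begin{lemma}\label{lem}
{\rm(i)} Resonant lists are admissible and forbidden in genus zero. Conversely,
every admissible forbidden list with $N\ge2$ becomes resonant after reflecting a
unique subset of its entries.

{\rm(ii)} If $X$ and $Y$ are resonant monomials of lengths $N$ and $N'$, then
$\hbar^{-1}[X,Y]$ is a linear combination, with coefficients independent of
$\hbar$, of resonant monomials of length $N+N'-2$.
\end{lemma}

The proof is in Appendix~\ref{app:lemma}. Let $H=H_3+H_4+\dots$, where $H_N$ is a
linear combination of resonant monomials of length $N$ with numerical
coefficients. By part (ii), the operators $e^{-H/\hbar}$ form a group $G$. If
$\lambda$ has degree one and $\hbar$ degree two, then $H_N/\hbar$ has degree
$N-2>0$. So $G$ acts on formal series.

\subsection{Solution of the selection rules}

\begin{theorem}\label{th:main}
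For any coprime $p>q\ge2$, there is exactly one element $e^{-H/\hbar}\in G$ such that
\begin{equation}
\cZ=e^{-H/\hbar}\cZ^{\lin}
\end{equation}
obeys the selection rules in all genera. That is, $\log\cZ$ has the form
\eqref{genf} up to a $\lambda$-independent term, and its coefficients
$Z_g(a_1,\dots,a_N)$ vanish on all forbidden lists. The operator $H$ is given by
the recursion
\begin{equation}\label{rec}
H_N=\frac1{N!}\sum_{(a_1,\dots,a_N)\ {\rm resonant}}
Z_0^{<N}(a_1,\dots,a_N)\,A_{a_1}\cdots A_{a_N},
\end{equation}
where $Z_0^{<N}$ are the sphere numbers of $e^{-(H_3+\dots+H_{N-1})/\hbar}\cZ^{\lin}$.
\end{theorem}

\begin{proof}
First take any element of $G$. Write $e^{-\tau H/\hbar}\cZ^{\lin}$ as the Gaussian
factor times $e^{\Phi_\tau}$. Then
\begin{equation}
\partial_\tau\Phi_\tau=-\hbar^{-1}e^{-\Phi_\tau}He^{\Phi_\tau},
\end{equation}
with each $A_a$ replaced by \eqref{Aconj}. In every term on the right, a monomial
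of $H$ is joined by derivatives to terms of $\Phi_\tau$ or to itself, and each
derivative brings a factor $\hbar$. By induction on the degree, $\Phi_1$ is a sum
over connected graphs. Their vertices are numbers $Z^{\lin}_{g_v}$ with
$2g_v-2+N_v>0$, or monomials of $H$, to which we assign genus zero. Each edge joins
two copies of one field. A graph has order $\hbar^{g-1}$, where $g$ is the number
of loops plus $\sum g_v$.

All vertices are admissible, by Proposition~\ref{pr:graphs} and Lemma~\ref{lem}(i).
Summing \eqref{parity} over the vertices counts each edge twice, so the external
list obeys \eqref{parity}. This is the whole selection rule for $g\ge1$. For $g=0$
the graph is a tree. Gluing two admissible lists along a common field gives an
admissible list, since a pair of reflections makes the two glued labels equal.
Hence, for every $H$, the nonzero sphere numbers belong to admissible lists.

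Now consider the terms of order $\hbar^{-1}\lambda^N$ in $\Phi_1$. They come from
trees with $N$ legs and all valences at least three. So they do not involve
$H_{N'}$ with $N'>N$, and $H_N$ enters only through the one-vertex tree
$-H_N(\lambda)/\hbar$. Here $H_N(\lambda)$ is $H_N$ with $A_a$ replaced by
$\lambda_a$. By Lemma~\ref{lem}(i), the map $H_N\mapsto H_N(\lambda)$ is an
isomorphism onto the span of the admissible forbidden monomials of degree $N$.
Therefore, given $H_3,\dots,H_{N-1}$, exactly one $H_N$ cancels all forbidden
$N$-point numbers, and it is \eqref{rec}.
\end{proof}

The sums in \eqref{graphs} are values of Bernoulli polynomials, and
$Z_g(a_1,\dots,a_N)$ involves only $H_3,\dots,H_{2g+N}$. Each correlation number is
therefore obtained in finitely many steps.

For $q=2$ we recover the known answer to all orders. The numbers proposed in
\cite{Art} are, up to normalization, $Z^{\lin}_g$ with $p$ and $q$ interchanged.
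They obey all selection rules, because $\cN_g^2=1$ and the proof of
Proposition~\ref{pr:graphs} does not use $p>q$. By the main theorem of \cite{DSV},
they arise from \eqref{genf} by a change of couplings polynomial in $\mu$, together
with sphere terms polynomial in $\mu$. By the dimension count \eqref{dim} with
$r=0$, both operations belong to $G$ at orders $\lambda^3$ and higher. Uniqueness
then identifies those numbers with $Z_g$ for $2g-2+N>0$.

\subsection{The cosmological constant}

The transformation was constructed at fixed $\mu$, with $\lambda_\one$ treated like
any other coupling. On the worldsheet, however, $\lambda_\one$ is a shift of $\mu$.
This property turns out to hold automatically.

\begin{theorem}\label{th:mu}
For $N\ge1$ and $(g,N)\neq(0,1)$, with $\Delta$ as in \eqref{Delta},
\begin{equation}\label{punct}
Z_g(\one,a_1,\dots,a_N)=\Delta\,Z_g(a_1,\dots,a_N).
\end{equation}
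In other words, inserting the unity operator acts as $2q\,\partial/\partial\mu$.
\end{theorem}

The proof is in Appendix~\ref{app:mu}. The numbers $Z^{\lin}_g$ do not in general
satisfy \eqref{punct}; see \eqref{punctlin}.

\section{Correlation functions}
\label{sec:cor}

\subsection{Three-point functions}

A resonant triple is one reflection away from an even admissible triple, so it has
$Z_0^{\lin}=-1$. Hence
\begin{equation}\label{H3}
H_3=-\frac1{3!}\sum_{(a,b,c)\ {\rm resonant}}A_aA_bA_c ,
\end{equation}
and for every even triple
\begin{equation}
Z_0(a_1,a_2,a_3)=\cN_0^q(m_1,m_2,m_3)\,\cN_0^p(n_1,n_2,n_3).
\end{equation}
The two-point numbers remain $Z_0(a,a)=1/(2|\kappa_a|)$. Integrating
$Z_0(\one,\one)$ twice in $\mu$ gives the partition function
$Z_0=1/(8p(p^2-q^2))$. Allowed triples therefore have the universal ratio
\begin{equation}
\frac{Z_0(a_1,a_2,a_3)^2\,Z_0}{\prod_iZ_0(a_i,a_i)}
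=\frac{\prod_i|pm_i-qn_i|}{p(p+q)(p-q)} .
\end{equation}
This is the worldsheet value \cite{Z05}, in the form quoted in \cite{B2}. All
other triples now give zero.

\subsection{Four-point functions}

For an even list $(a_1,\dots,a_4)$ define the integers
\begin{equation}
\begin{aligned}
x_0&=\tfrac12(m_1+m_2+m_3+m_4)-q,& x_1&=\tfrac12(m_1+m_2-m_3-m_4),\\
x_2&=\tfrac12(m_1-m_2+m_3-m_4),& x_3&=\tfrac12(m_1-m_2-m_3+m_4).
\end{aligned}
\end{equation}
Define $y_0,\dots,y_3$ in the same way from the $n_i$ and $p$. In the channel
$(12|34)$, fusion permits the labels $m'\equiv m_1+m_2+1\pmod 2$ with
$m_-<m'<m_+$, where
\begin{equation}\label{mpm}
\begin{aligned}
m_-&=\max(|m_1-m_2|,|m_3-m_4|)=|x_2|+|x_3|,\\
m_+&=q-\max(|m_1+m_2-q|,|m_3+m_4-q|)=q-|x_0|-|x_1| .
\end{aligned}
\end{equation}
The bounds $n_\pm$ are analogous, and the other two channels follow by permuting
the indices $1,2,3$ of $x$ and $y$. Put
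\begin{equation}
M=\frac12\Big(q-\sum_{i=0}^3|x_i|\Big),\qquad
L=\frac12\Big(p-\sum_{i=0}^3|y_i|\Big).
\end{equation}
The list is admissible if $M>0$ and allowed if $M,L>0$. In the second case each
channel contains $ML$ fields.

\begin{theorem}\label{th:four}
For every allowed even list,
\begin{gather}
Z_0(a_1,a_2,a_3,a_4)=\sum_{\rm 3\ channels}\ \sum_{(m',n')}|pm'-qn'|+W,\label{four}\\
W=-ML\,(pM+qL)+pM\sum_{i=0}^3\big(|x_iy_i|-x_iy_i\big),\label{W}
\end{gather}
where $(m',n')$ runs over the fields permitted in the channel. For an even list
with $M>0\ge L$ one has $Z_0^{<4}=W$, which gives $H_4$ through \eqref{rec}.
\end{theorem}

\begin{proof}
Let $M>0$. We compute $Z_0^{<4}$, which equals $Z_0$ on allowed lists. By
\eqref{graphs}, $Z_0^{\lin}$ is $MV_{0,4}$ plus a sum for each channel. That sum
runs over $e=(m',n')$, with the $M$ permitted values of $m'$ and \emph{all}
integers $n'$ of the proper parity. Each term has weight $|\kappa|$, where
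$\kappa=pm'-qn'$.

The operator $H_3$ changes the weights with $1\le n'\le p-1$. Let
$\varepsilon=-1,0,1$ according as $n'$ lies below, inside or above the fusion range
of $n_1,n_2$. Define $\varepsilon'$ in the same way from $n_3,n_4$. If
$\varepsilon=-1$, the resonant form of $(a_1,a_2,e)$ is obtained by reflecting
$a_1$ or $a_2$, so it contains $A_e$. If $\varepsilon=1$, it is obtained by
reflecting $e$ or all three entries, so it contains $A_{\bar e}$. In both cases, by
\eqref{Aconj} and \eqref{H3}, the corresponding term of $H_3$ acts in this channel as
\[
\lambda_{a_1}\lambda_{a_2}\Big(\lambda_e+\hbar\,(|\kappa|+\varepsilon\kappa)
\frac{\partial}{\partial\lambda_e}\Big).
\]
Contracting it with the cubic term of $\log\cZ^{\lin}$ adds
$-(|\kappa|+\varepsilon\kappa)$ to the weight, and likewise for $\varepsilon'$. If
both are nonzero, the term $H_3^2/2\hbar^2$ adds a further
$|\kappa|+\frac12(\varepsilon+\varepsilon')\kappa$. The total weight is
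\begin{equation}\label{weights}
\begin{cases}
|\kappa|,&\varepsilon=\varepsilon'=0,\\
-\kappa\,\mathrm{sgn}(\varepsilon+\varepsilon'),&\text{otherwise},
\end{cases}
\end{equation}
with $\mathrm{sgn}\,0=0$. The unchanged terms also follow this rule, since
$\kappa>0$ for $n'\le0$ and $\kappa<0$ for $n'\ge p$.

The weight is thus $\kappa$ below both of $n_\pm$ and $-\kappa$ above both. Between
them it is $|\kappa|$ if $L>0$, which gives the double sum in \eqref{four}, and
zero if $L\le0$. By \eqref{reg} with $h=2q$, the two tails contribute
\[
-\frac{(pm'-qn_-)^2+(pm'-qn_+)^2}{4q}+\frac q6 .
\]
In channel $j$, let $\hat m_j=(m_++m_-)/2$, $\hat n_j=(n_++n_-)/2$ and
$\hat\kappa_j=p\hat m_j-q\hat n_j$. Then $n_\pm=\hat n_j\pm L$, and the $M$ values
of $m'$ have mean $\hat m_j$ and variance $(M^2-1)/3$. Summing over $m'$ and the
channels, and adding $MV_{0,4}$, we obtain
\begin{equation}\label{mid}
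\frac M{2q}\Big[\sum_{i=1}^4\kappa_{a_i}^2-\sum_{j=1}^3\hat\kappa_j^2-(pM-qL)^2\Big]
-ML(pM+qL).
\end{equation}
The map $(m_1,\dots,m_4)\mapsto(q+x_0,x_1,x_2,x_3)$ is orthogonal. By \eqref{mpm},
the same map sends $(q-|x_0|,-|x_1|,-|x_2|,-|x_3|)$ to
$(M,\hat m_1,\hat m_2,\hat m_3)$. The same holds for the $n_i$, so
\[
\sum_{i=1}^4\kappa_{a_i}^2=\sum_{i=0}^3(px_i-qy_i)^2,\qquad
\sum_{j=1}^3\hat\kappa_j^2+(pM-qL)^2=\sum_{i=0}^3(p|x_i|-q|y_i|)^2 .
\]
The bracket in \eqref{mid} is therefore $2pq\sum_i(|x_iy_i|-x_iy_i)$, and
\eqref{mid} equals $W$.
\end{proof}

The worldsheet calculation of \cite{BZ05} applies when the number of conformal
blocks is $m_1n_1$, that is, when $M=m_1$ and $L=n_1$. Since $\sum x_i=2m_1-q$, the
condition $M=m_1$ forces all $x_i\le0$. Similarly all $y_i\le0$. The last term of
\eqref{W} then vanishes, and
\begin{equation}\label{BZ}
Z_0(a_1,a_2,a_3,a_4)=-m_1n_1(pm_1+qn_1)+\sum_{i=2}^4\sum_{r,s}|\kappa_{a_i}+pr-qs| ,
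\end{equation}
where $r=1-m_1,3-m_1,\dots,m_1-1$ and $s=1-n_1,3-n_1,\dots,n_1-1$. This is the
formula of \cite{BZ05}, with momenta measured in units of $1/(2\sqrt{pq})$.

Apart from the last term of $W$, formula \eqref{four} is symmetric under
$(q,m)\leftrightarrow(p,n)$. That term is nonzero only if $x_iy_i<0$ for some $i$.
Since $2(px_i-qy_i)$ is a signed sum of the $\kappa_{a_j}$, in that case
\begin{equation}\label{pole}
\sum_j\pm\kappa_{a_j}=2(p+q)+2pr+2qs
\end{equation}
for some signs and some integers $r,s\ge0$. This is the screening condition at
which the Liouville four-point function has a pole \cite{ZZ}. The asymmetry is thus
confined to lists for which the worldsheet integral needs an extra prescription.

\subsection{One-point functions on the torus}

By \eqref{parity}, $Z_1(a)$ vanishes unless $a$ or $\bar a$ has both labels odd.

\begin{theorem}\label{th:torus}
Let $m$ and $n$ be odd, and put $M=q-m$, $L=p-n$. Then
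\begin{equation}\label{torus}
Z_1(m,n)=\frac14\sum_{\frac m2<m'<q-\frac m2}\ \sum_{\frac n2<n'<p-\frac n2}|pm'-qn'|
-\frac{ML\,(pM+qL)}{24},
\end{equation}
where $m'$ and $n'$ run over integers.
\end{theorem}

\begin{proof}
Put $a=(m,n)$. Since $\cN_1^q(m)=M$ and $\kappa_a=qL-pM$, the graph without edges
in \eqref{graphs} gives
\[
\frac{M}{48q}\big[(qL-pM)^2-p^2-q^2\big].
\]
The graph with one loop gives $\frac14\sum^{\rm reg}|\kappa_e|$ over $e=(m',n')$,
with $m'$ as in \eqref{torus} and $n'\in\mathbb Z$. One factor $\frac12$ is the
symmetry factor, and the other accounts for $e$ and $\bar e$.

For $1\le n'\le p-1$, the triple $(a,e,e)$ is forbidden if $n'<n/2$ or $n'>p-n/2$.
Its resonant monomial is $A_{\bar a}A_e^2$ in the first case and
$A_{\bar a}A_{\bar e}^2$ in the second. By \eqref{Aconj}, the self-contraction of
$H_3$ subtracts $|\kappa_e|-\kappa_e$ and $|\kappa_e|+\kappa_e$ from the respective
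weights. As in \eqref{weights}, the weight becomes $\kappa_e$ for all $n'<n/2$ and
$-\kappa_e$ for all $n'>p-n/2$.

The two tails are exchanged by $e\mapsto\bar e$. Over the $M$ values of $m'$, the
quantity $c=pm'-qn/2$ has mean $qL/2$ and variance $p^2(M^2-1)/12$. By \eqref{reg}
with $h=q$, the tails give
\[
\frac12\sum_{m'}\Big(-\frac{c^2}{2q}+\frac q{24}\Big)
=-\frac M{48q}\big[3q^2L^2+p^2M^2-p^2-q^2\big].
\]
Adding the two displayed expressions and the middle range of $n'$ gives \eqref{torus}.
\end{proof}

Formula \eqref{torus} is symmetric under $(q,m)\leftrightarrow(p,n)$, although the
construction is not. For $q=2$ it gives $-n(p-n)/24$, which is the Lee--Yang result
\cite{BT,AB22} up to normalization. For the unity operator the double sum equals
$(p-1)(q-1)(2pq-p-q-1)/6$, so
\begin{equation}
Z_1(\one)=-\frac{(p-1)(q-1)}{24}.
\end{equation}
This corresponds to the known torus partition function
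$-\frac{(p-1)(q-1)}{48q}\log\mu$ \cite{BK}. A formula for general torus one-point
numbers was conjectured in \cite{RUW} from numerical integration. We have not
compared \eqref{torus} with it.

\section{Conclusions}
\label{sec:concl}

The solution of the string equation selected in \cite{B1} is compatible with all
selection rules of $(p,q)$ MLG, once resonance transformations are taken in the
group $G$. The required element of $G$ is unique and is computed by the recursion
\eqref{rec}. The resulting numbers satisfy \eqref{punct} in every genus and are
given at low orders by \eqref{four} and \eqref{torus}.

Three questions remain. First, uniqueness is a statement within $G$, and we have
not derived $G$ from worldsheet contact terms. Beyond the comparisons in
Section~\ref{sec:cor}, the equality of $Z_g$ with the worldsheet integrals is a
conjecture. Second, at the poles \eqref{pole} our construction picks a particular
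finite value, and numbers with more fields may inherit this choice. A comparison
at higher orders must take it into account. Third, we have closed expressions only
for $H_3$ and $H_4$. For $q=2$ the full transformation is the interchange of $p$
and $q$, and it would be useful to have a similar geometric description in general.

\begin{appendices}

\section{Proof of Proposition \ref{pr:graphs}}
\label{app:graphs}

We use $\omega_{0,2}=dz\,dz'/(z-z')^2$ and
\begin{multline}
\omega_{g,N+1}(z_0,I)=\sum_j\res_{z=z_j}
\frac{\frac12\int_{\sigma z}^z\omega_{0,2}(z_0,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\sigma z)}
\Big[\omega_{g-1,N+2}(z,\sigma z,I)\\
+{\sum}'\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2)\Big].
\end{multline}
Here $z_j$ are the zeros of $dQ$ and $\sigma$ is the local involution. The primed
sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting $\omega_{0,1}$.

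We need the following form of the graph formula \cite{KO,Eyn,DOSS}. Near each $z_j$
choose a coordinate $\phi$ with $\sigma\phi=-\phi$. Then the pairing of
$\omega_{g,N}$ with polynomials $f_i$ is a sum, with weights
$1/|\mathrm{Aut}\,\Gamma|$, over stable graphs and over a label $j$ at each vertex.
A vertex carries the differential of the recursion at $z_j$ alone, with
$\omega_{0,2}$ replaced by $d\phi\,d\phi'/(\phi-\phi')^2$. A leg carries $f_i$. An
edge carries $\log(z-z')$, minus $\log(\phi-\phi')$ if its ends have the same
label. Residues are taken at $\phi=0$ in all variables.

\emph{Vertices.} Put $z=2\cos\theta$ and $\theta=\theta_j+\phi$, so that
$T_k=2\cos k\theta$. Then
\[
\omega_{0,1}(\phi)-\omega_{0,1}(-\phi)=\gamma_j\frac{\sin p\phi\,\sin q\phi}{pq}\,d\phi,
\qquad\gamma_j=8q(-1)^j\sin p\theta_j .
\]
The vertex differential is therefore $\gamma_j^{2-2g-N}\omega^{\loc}_{g,N}$, with
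$\omega^{\loc}_{g,N}$ independent of $j$. It is a polynomial in the $\phi_i^{-2}$
times $\prod d\phi_i$, so only the odd parts of legs and edges contribute. The
local kernel is
$\frac{d\phi_0}{(\phi_0^2-\phi^2)\phi\,d\phi}\big(1+\frac{p^2+q^2}6\phi^2+\dots\big)$,
and it gives
\begin{gather*}
\omega^{\loc}_{0,3}=-2\prod_i\frac{d\phi_i}{\phi_i^2},\qquad
\omega^{\loc}_{1,1}=-\Big(\frac1{4\phi^4}+\frac{p^2+q^2}{24\phi^2}\Big)d\phi,\\
\omega^{\loc}_{0,4}=\Big(12\sum_i\frac1{\phi_i^2}+2(p^2+q^2)\Big)\prod_i\frac{d\phi_i}{\phi_i^2}.
\end{gather*}

\emph{Legs and edges.} The odd part of $T_k/k$ is
$-2\sin(k\theta_j)\sin(k\phi)/k$. Up to a constant,
\[
\log(z-z')=-\frac12\sum_{k\ge1}k\,\frac{T_k(z)}k\,\frac{T_k(z')}k .
\]
With the cutoff $e^{-\epsilon k}$, the right side is analytic at
$\epsilon=\phi=\phi'=0$, except for a term
$\frac12\log(\epsilon^2+(\phi-\phi')^2)$ when the two labels agree. The Taylor
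coefficients of that term, in positive order, are pure negative powers of
$\epsilon$. So $\sum^{\rm reg}$ performs exactly the required subtraction.

Distribute the factor $(-2)^{3g-3+N}$ in \eqref{Zlin} as $(-2)^{3g_v-3+N_v}$ for
each vertex and $-2$ for each edge. This yields \eqref{graphs} with
\begin{align}
V_{g,N}(\mathbf k)&=\frac{(-4q^3)^{1-g}}{(2q)^N}\res_{\phi_1=0}\cdots\res_{\phi_N=0}
\omega^{\loc}_{g,N}\prod_i\frac{\sin k_i\phi_i}{k_i},\label{Vdef}\\
C_g(\mathbf k)&=\Big(\frac q2\Big)^{g-1}\sum_{j=1}^{q-1}
\frac{\prod_i\sin k_i\theta_j}{\big((-1)^j\sin p\theta_j\big)^{2g-2+N}} .\label{Cdef}
\end{align}
The three differentials above give \eqref{V}.

\emph{Properties of $C_g$.} Clearly $C_g=0$ if $q$ divides some $k_i$. The
substitution $j\to q-j$ multiplies \eqref{Cdef} by $(-1)^{\sum(k_i-p-q)}$, which
gives the parity condition. For $k=pm-qn$ we have
$\sin k\theta_j=(-1)^{nj}\sin mp\theta_j$. For an even list the signs cancel, and
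the summand becomes that of \eqref{verl} evaluated at $p\theta_j$. That summand has
period $\pi$, and $j\mapsto pj$ permutes the nonzero residues modulo $q$. Hence
$C_g=\cN_g^q$.

Finally, a nonzero term of \eqref{graphs} has an admissible list at each vertex,
with $n\in\mathbb Z$ on the edges. Parity is additive over the vertices, and in a
tree the admissible lists glue to an admissible list. So the external list is
admissible. \qed

\section{Proof of Lemma \ref{lem}}
\label{app:lemma}

Put $\ell_i=n_i-1$ and $h=p-2$. A reflection sends $\ell_i$ to $h-\ell_i$.

(i) Let $\sum\ell_i$ be even. We use the known $su(2)$ inequalities (cf.\
\cite{Bis}): $\cN_0^p\ne0$ if and only if $\sum\ell_i\ge h$ after every odd number
of reflections.

For $N=2,3$ these are the usual fusion rules. For $N\ge4$, split the list into
parts of lengths $2$ and $N-2$. Let $E_i$ and $O_i$ be the minima of $\sum\ell$
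over even and odd numbers of reflections in part $i$. By induction, an intermediate
label $\ell\in[0,h]$ of the proper parity fuses with part $i$ exactly when
$h-O_i\le\ell\le E_i$. These endpoints have the proper parity. Both intervals are
nonempty because $E_i+O_i\ge h$, and the first lies in $[0,h]$. They intersect
exactly when $E_1+O_2\ge h$ and $E_2+O_1\ge h$, which proves the inequalities.

Thus an even admissible list is forbidden exactly when reflecting some odd subset
gives \eqref{resonant}. Two different odd subsets differ in at least two entries,
so their two sums add up to at least $2h$. At most one of them can therefore
satisfy \eqref{resonant}.

(ii) A contraction of $A_e$ with $A_{\bar e}$ removes labels with total $\ell$
equal to $h$. The total $\ell$ of $X$ and $Y$ together is less than $2h$. Hence only
single contractions occur in $[X,Y]$, and the remaining factors satisfy
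\eqref{resonant}.

Let the lists of $X$ and $Y$ be $(e,a_1,a_2,\dots)$ and $(\bar e,b_1,b_2,\dots)$.
Then $(\bar e,a_1,a_2,\dots)$ and $(\bar e,\bar b_1,b_2,\dots)$ are even and
admissible. Gluing them shows that $(a_1,a_2,\dots,\bar b_1,b_2,\dots)$ is even and
admissible. So the remaining monomial is resonant. \qed

\section{Proof of Theorem \ref{th:mu}}
\label{app:mu}

In this appendix a field is labelled by $k=\kappa_a>0$. Let $\delta=u\,\partial_u$
at fixed $Q$, evaluated at $u=1$. Then $\delta\log w=-w^{-q}/(w^q-w^{-q})$, and so
\[
\delta\frac{T_k}{k}=-\frac{w^{k-q}-w^{q-k}}{w^q-w^{-q}}
=-\sum_{l\prec k}T_l+O(z^{-1}),\qquad
\delta\omega_{0,1}=-d\,\frac{T_{p-q}}{p-q}.
\]
Here $l\prec k$ means $0<l<k$ and $l\equiv k\pmod{2q}$. If $k$ belongs to the Kac
table, so does every such $l$. Applying $\delta$ to \eqref{Zlin} and using
\eqref{var} and homogeneity, we find for $2g-2+N>0$
\begin{equation}\label{punctlin}
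Z_g^{\lin}(\one,k_1,\dots,k_N)=\Delta\,Z_g^{\lin}(k_1,\dots,k_N)
+2\sum_i\sum_{l\prec k_i}l\,Z_g^{\lin}(k_1,\dots,l,\dots,k_N),
\end{equation}
where $l$ replaces $k_i$. Also, by \eqref{Cdef},
$Z_0^{\lin}(\one,k,l)=\frac2q\sum_j\sin k\theta_j\sin l\theta_j$. This is $\pm1$ if
$k\equiv\pm l\pmod{2q}$ and zero otherwise. Together these relations read
\begin{equation}\label{DK}
\cD\cZ^{\lin}=\hbar^{-1}K\cZ^{\lin},\qquad
K=-\frac12\sum_{\kappa_a+\kappa_b\in2q\mathbb Z_{>0}}A_aA_b ,
\end{equation}
where $a$ and $b$ run over the full Kac table and
\[
\cD=\frac{\partial}{\partial\lambda_\one}
-\sum_{\kappa_a>0}(\kappa_a-p-q)\lambda_a\frac{\partial}{\partial\lambda_a}
+2(p+q)\hbar\frac{\partial}{\partial\hbar}
-\frac{\lambda_\one}{2(p-q)\hbar}-\sum_{g\ge1}\hbar^{g-1}Z^{\lin}_g(\one).
\]
The condition $\kappa_a+\kappa_b=2qs$ means $m_a+m_b=q$ and $n_a+n_b=p-2s$. So
every monomial of $K$ is resonant.

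Next, $\hbar[\cD,H/\hbar]$ is a sum of resonant monomials. Indeed, the first term of
$\cD$ deletes a factor $A_\one$, which leaves a resonant monomial. The next two
terms rescale each monomial. The last two commute with $H$, because
\eqref{resonant} excludes the factor $A_{\bar\one}$. Conjugating \eqref{DK} by
$e^{-H/\hbar}$ and using Lemma~\ref{lem}(ii), we obtain
\[
\cZ^{-1}\cD\cZ=\hbar^{-1}\cZ^{-1}K'\cZ ,
\]
where $K'$ is a formal sum of resonant monomials of length at least two.

Compare the terms of order $\hbar^{-1}$. On the left only allowed monomials occur,
by Theorem~\ref{th:main} and because deleting $\one$ from an allowed list leaves it
allowed. Suppose $K'\ne0$, and let $K'_N$ be its part of smallest length. By
\eqref{Aconj}, the term of lowest degree on the right is $K'_N(\lambda)$. By
Lemma~\ref{lem}(i), this is a nonzero combination of forbidden monomials, which is
a contradiction. Hence $K'=0$ and $\cD\cZ=0$. The coefficients of this equation are
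\eqref{punct}. \qed

\end{appendices}

\end{document}
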